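\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\Dirac}{\slashed{\mathcal D}_m}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sss}{\mathsf s}
\newcommand{\sr}{\mathsf r}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Symmetrization of the charge and Keller estimates\\ for the ground state of Dirac operators}
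\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the lowest eigenvalue in the gap of a three-dimensional Dirac-Coulomb operator does not increase when the charge density is replaced by its symmetric decreasing rearrangement, for every total charge up to the critical value~$1$. In particular, among all nuclei of given charge and bounded density, the uniformly charged ball is the unique minimizer. This strengthens the concentration inequality conjectured by Esteban, Lewin and S\'er\'e and proved by Ammari and Qiu. The result follows from a \emph{comparison principle} in any dimension $d\ge2$, whose assumptions bear only on a radial differential equation. The same principle gives the optimal \emph{Keller estimate} in weak Lebesgue spaces, in the upper half of the gap.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

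For the Schr\"odinger operator $-\Delta-V$, the problem of J.B.~Keller~\cite{Keller} is to minimize the ground state energy $\lambda_S(V)$ under an integral constraint on $V$. In every dimension it is reduced to an ordinary differential equation by the inequality $\lambda_S(V)\ge\lambda_S(V^*)$, where $V^*$ is the symmetric decreasing rearrangement of $V$. Together with the Riesz rearrangement inequality, the same argument shows that a density of charge binds a non-relativistic electron best when it is symmetric decreasing. We refer to~\cite{LL} for these classical tools.

For the Dirac operator, the argument breaks down. The ground state is a saddle point of the energy, the kernel of the resolvent has no sign, and $|\boldsymbol\alpha\cdot\nabla\varphi|$ does not control $|\nabla|\varphi||$ pointwise. Two optimization problems illustrate the difficulty. J.~Dolbeault, D.~Gontier, F.~Pizzichillo and H.~Van Den Bosch studied in~\cite{DGPV} the Keller problem with a constraint in $\mathrm L^p(\R^d)$. They solved it for $d=1$ and asked whether optimal potentials are radial for $d\ge2$; see~\cite{GV} for Lorentz scalar potentials. M.J.~Esteban, M.~Lewin and \'E.~S\'er\'e considered in~\cite{ELS1,ELS2} Coulomb potentials of measures of mass $\nu\le1$, and conjectured that the point charge is optimal. H.~Ammari and J.~Qiu recently proved this conjecture in~\cite{AQ1}, by an estimate of the resolvent with Coulomb weights at two different centres. Their bound depends on the total charge only, so that it does not compare two extended charges. Our purpose is to establish the rearrangement inequality which lies behind it.

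\medskip
Let $d\ge2$ and $m>0$. Let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian $N\times N$ matrices whose squares are the identity, and
\[
D:=\boldsymbol\alpha\cdot\nabla\,,\qquad\Dirac:=-\,\ri\,D+m\,\beta\,.
\]
For a locally integrable potential $V\ge0$ and $\lambda\in(-m,m)$, we consider
\[
\cQ_{\lambda,V}[\varphi]:=\int_{\R^d}\frac{|D\varphi|^2}{m+\lambda+V}\,\rd x+\int_{\R^d}(m-\lambda-V)\,|\varphi|^2\,\rd x
\]
on the spinors $\varphi\in C_c^\infty(\R^d,\C^N)$ such that $\beta\varphi=\varphi$. This form decreases with $\lambda$ and with $V$. The \emph{ground state} energy is
\[
\lambda_D(V):=\sup\big\{\lambda\in(-m,m)\,:\,\cQ_{\lambda,V}\ge0\big\}\,,
\]
with $\lambda_D(V)=-m$ if the set is empty. By the min-max principle of~\cite{DES,SST,ELS1}, for the Lebesgue and Coulomb potentials considered here, $\lambda_D(V)$ is the lowest eigenvalue in the gap of the distinguished realization of $\Dirac-V$ whenever $|\lambda_D(V)|<m$. For $d=3$ and $0\le\nu\le1$, we shall use the value $\lambda_D(\nu/|x|)=m\sqrt{1-\nu^2}$, see~\cite{DES}.

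We call \emph{profile} a nonnegative nonincreasing function $W$ on $(0,+\infty)$ such that $W(|x|)$ is locally integrable, and we identify $W$ with this radial function. For $V\ge0$, we write
\[
V\prec W\quad\mbox{if}\quad\int_EV\,\rd x\le\int_{E^*}W\,\rd x\quad\mbox{for all sets $E$ of finite measure}\,,
\]
where $E^*$ is the centred ball with $|E^*|=|E|$. In dimension $d=3$, the potential of a density of charge $f\ge0$ is $V_f:=f*|x|^{-1}$. The Riesz rearrangement inequality gives $V_f\prec V_{f^*}$.

\begin{theorem}\label{Thm:Charge}
Let $d=3$ and $f\in\mathrm L^1(\R^3,\R^+)$ with $\|f\|_1\le1$. Then $\lambda_D(V)\ge\lambda_D(V_{f^*})$ for all $V\prec V_{f^*}$. In particular,
\begin{equation}\label{Main}
\lambda_D(V_f)\ge\lambda_D(V_{f^*})\,.
\end{equation}
If $f\in\mathrm L^s(\R^3)$ for some $s>3/2$, there is equality in~\eqref{Main} only if $f$ is a translate of $f^*$.
\end{theorem}

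There is no assumption on the shape or on the size of the support of $f$, and the whole range of charges up to the critical one is covered. Since $V_{f^*}\le\|f\|_1/|x|$, applying~\eqref{Main} to mollifications of a measure $\mu$ of mass $\nu\le1$ gives back the inequality $\lambda_D(\mu*|x|^{-1})\ge m\sqrt{1-\nu^2}$ of~\cite{AQ1}, by a different method. Theorem~\ref{Thm:Charge} also shows that minimizers of $\lambda_D(V_f)$ under constraints on $\|f\|_1\le1$ and $\|f\|_s$, $s>3/2$, are radial. For $s=\infty$, we obtain an inequality of Faber-Krahn type.

\begin{corollary}\label{Cor:Ball}
Let $d=3$, $0<\nu\le1$ and $M>0$. Among all densities such that $0\le f\le M$ and $\|f\|_1=\nu$, the minimum of $\lambda_D(V_f)$ is attained if and only if $f$ is $M$ times the characteristic function of a ball.
\end{corollary}

These results are consequences of a \emph{comparison principle}. With $U=W+\lambda$, radial solutions of $(\Dirac-W)\Psi=\lambda\,\Psi$ in the lowest angular sector are described by
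\begin{equation}\label{Radial}
u_1'=-\,(U+m)\,u_2\,,\qquad u_2'+\tfrac{d-1}r\,u_2=(U-m)\,u_1\,,
\end{equation}
and the Pr\"ufer angle $\theta=\arctan(u_2/u_1)$ solves
\begin{equation}\label{Prufer}
\theta'=W+\lambda-m\cos2\theta-\frac{d-1}{2\,r}\,\sin2\theta\,.
\end{equation}

\begin{theorem}\label{Thm:Comparison}
Let $d\ge2$, $\lambda\in(-m,m)$ and let $W$ be a continuous profile. Assume that, for some $R>0$, Equation~\eqref{Prufer} has a solution on $(0,R]$ such that $\theta(R)=0$ and
\begin{equation}\label{Hyp}
0<\theta<\frac\pi4\quad\mbox{and}\quad\theta'\le\frac{\sin2\theta}{2\,r}+\frac{2\,m}d\,\sin^2\theta\,\cos2\theta\quad\mbox{on }(0,R)\,.
\end{equation}
Then $\lambda_D(V)\ge\lambda$ for all $V\prec W$.
\end{theorem}

In our applications, the existence of $R$ expresses that $\lambda<\lambda_D(W)$. The second inequality in~\eqref{Hyp} holds, for instance, if $u_2/(r\,u_1)$ is nonincreasing. As a second application, we consider the Keller problem for the norm $\|V\|_{p,\infty}:=\sup_E|E|^{1/p-1}\int_EV\,\rd x$.

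\begin{theorem}\label{Thm:Weak}
Let $p>d\ge2$ and $W=g\,|x|^{-d/p}$, where $g>0$ is such that $\lambda_D(W)>0$. Then every $V\ge0$ with $\|V\|_{p,\infty}\le\|W\|_{p,\infty}$ satisfies the optimal bound $\lambda_D(V)\ge\lambda_D(W)$.
\end{theorem}

We do not prove that $\lambda_D(V)\ge\lambda_D(V^*)$ for every $V$, and we do not settle the question of symmetry raised in~\cite{DGPV} for the strong $\mathrm L^p$ norm: see Appendix~\ref{App}.

\medskip
Let us describe the proof of Theorem~\ref{Thm:Comparison}. We do not symmetrize spinors. Instead, we replace $W$ on a ball of radius $\eps$ by a \emph{cap}, that is, a potential for which equality holds in the second inequality of~\eqref{Hyp}, and we let $\eps$ decrease from $R$ to $0$. For $\eps=R$ there is nothing to prove. At a first radius where the conclusion would fail, there is a worst potential, which is a monotone function of the density $\rho$ of its ground state. An estimate on the level sets of $\rho$ then shows that the conclusion already fails for slightly larger radii. This estimate is needed only in the cap, where it is sharp.

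Several ingredients are classical. The refined Kato inequality for the twistor operator goes back to O.~Hijazi~\cite{Hijazi}; it was used for sharp conformally invariant inequalities by R.L.~Frank and M.~Loss~\cite{FL} and by J.~Seo~\cite{Seo}. Differential inequalities on level sets are those of G.~Talenti~\cite{Talenti}, and optimization over rearrangements is as in G.R.~Burton's work~\cite{Burton}. A different level set argument proves the planar Faber-Krahn inequality for infinite mass boundary conditions in~\cite{AQ2}. Convexity with respect to $r^2$, which we use for Coulomb potentials, plays a similar role for Schr\"odinger operators in~\cite{BGM}. To our knowledge, the deformation by caps and the estimate of Proposition~\ref{Prop:Key} are new.

\paragraph{Structure of the paper}
Section~\ref{Sec:Prop} collects properties of the Birman-Schwinger operator and pointwise inequalities for solutions. Section~\ref{Sec:Var} deals with the worst potential in a class $\{V\prec W\}$. The level set estimate is established in Section~\ref{Sec:Level}, and Theorem~\ref{Thm:Comparison} in Section~\ref{Sec:Def}. In Section~\ref{Sec:Explicit}, we check~\eqref{Hyp} and prove the other results. Open questions are listed in Appendix~\ref{App}.

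\section{Properties of Dirac operators}\label{Sec:Prop}

From now on, $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product, in $\C^N$ or in $\mathrm L^2$. We write $\Psi=\varphi+\ri\,\chi$ with $\beta\varphi=\varphi$ and $\beta\chi=-\chi$. With $U=V+\lambda$ and $U_\pm:=U\pm m$, the equation $(\Dirac-V)\Psi=\lambda\,\Psi$ reads
\begin{equation}\label{System}
D\varphi=-\,U_+\,\chi\,,\qquad D\chi=U_-\,\varphi\,.
\end{equation}

\subsection{The Birman-Schwinger operator}

Let $V\ge0$ be bounded and in $\mathrm L^s(\R^d)$ for some $s<\infty$. With $R_0:=(\Dirac-\lambda)^{-1}$, the operator $K_V:=\sqrt V\,R_0\,\sqrt V$ is compact. If $V\neq0$, its largest eigenvalue $\mu_1(K_V)$ is positive, and $1/\tau$ is an eigenvalue of $K_V$ if and only if $\lambda$ is an eigenvalue of $\Dirac-\tau V$: see~\cite[Sections~2 and~3]{DGPV}. As $R_0$ maps $\mathrm L^s$ into $\mathrm W^{1,s}$ for $1<s<\infty$, the eigenfunctions are in $\mathrm W^{1,s}$ for all $s\in[2,\infty)$. Hence they are continuous and vanish at infinity.

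\begin{lemma}\label{Lem:BS}
For such a potential, $\cQ_{\lambda,V}\ge0$ if and only if $K_V\le1$.
\end{lemma}
\begin{proof}
The form extends continuously to $\mathrm H^1$. If $\mu_1(K_V)=1/\tau>1$, the corresponding solution satisfies $\cQ_{\lambda,\tau V}[\varphi]=0$ and $\int V|\Psi|^2>0$, so that $\cQ_{\lambda,V}[\varphi]<0$. Conversely, for $\tau\in[0,1]$, the supremum over $\mathrm H^1$ of
\[
\tau\int V|\varphi|^2\,\Big/\int\Big(\frac{|D\varphi|^2}{m+\lambda+\tau V}+(m-\lambda)\,|\varphi|^2\Big)
\]
is attained by compactness, is continuous in $\tau$, and vanishes at $\tau=0$. If $\cQ_{\lambda,V}$ takes a negative value, it equals $1$ for some $\tau<1$. A maximizer then solves~\eqref{System} with the potential $\tau V$, and $1/\tau>1$ is an eigenvalue of $K_V$.
\end{proof}

\begin{lemma}\label{Lem:Pert}
Let $V$ and $\widetilde V$ be as above. If $\Psi\in\mathrm H^1$ solves $(\Dirac-V)\Psi=\lambda\Psi$ and $K_{\widetilde V}\le1$, then
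\[
\int_{\R^d}(\widetilde V-V)\,|\Psi|^2\,\rd x\le C\,\big\|(\widetilde V-V)\Psi\big\|_{\mathrm H^{-1/2}}^2
\]
for a constant $C$ which depends only on $m$ and $\lambda$.
\end{lemma}
\begin{proof}
Testing $K_{\widetilde V}\le1$ with $\widetilde V^{1/2}\,\Psi$ gives $\langle\widetilde V\Psi,R_0\widetilde V\Psi\rangle\le\int\widetilde V|\Psi|^2$. Let $\phi=(\widetilde V-V)\Psi$. Since $R_0V\Psi=\Psi$, the left-hand side is $\int V|\Psi|^2+2\int(\widetilde V-V)|\Psi|^2+\langle\phi,R_0\phi\rangle$.
\end{proof}

\begin{lemma}\label{Lem:Approx}
Let $(W_k)$ be a nondecreasing sequence of profiles which converges to a profile $W$. If $\cQ_{\lambda,V}\ge0$ for all $k$ and all $V\prec W_k$, then $\cQ_{\lambda,V}\ge0$ for all $V\prec W$.
\end{lemma}
\begin{proof}
Assume that $W\neq0$ and let $V\prec W$, $0<M<W(0_+)$, $L>0$ and $\eta\in(0,1)$. Choose $r_0$ with $W(r_0)>M$. For $k$ large, we have $W_k\ge M$ on $(0,r_0]$, and $\int_{B_r}W_k\ge(1-\eta)\int_{B_r}W$ for $r_0\le r\le L$. Hence $(1-\eta)\min(V,M)\,\mathbf 1_{B_L}\prec W_k$. We conclude because $V\le W(0_+)$ and because, for fixed $\varphi$, the map $V\mapsto\cQ_{\lambda,V}[\varphi]$ is continuous on $\mathrm L^1_{\rm loc}$.
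\end{proof}

\subsection{Three vector fields}

For an angle $\theta\in[0,\pi/4]$, we use throughout the notation
\[
\sa=\cos^2\theta\,,\quad\sbb=\sin^2\theta\,,\quad\scc=\sa-\sbb=\cos2\theta\,,\quad\sss=\sin\theta\cos\theta\,,\quad t=\tan\theta\,.
\]
For a solution $\Psi\in\mathrm H^1\cap\mathrm L^\infty$ of~\eqref{System} with $U$ bounded, let
\[
A=|\varphi|^2\,,\quad B=|\chi|^2\,,\quad\rho=A+B\,,\quad\bJ=\big(\langle\alpha_k\varphi,\chi\rangle\big)_{k=1,\dots,d}\,.
\]
Then $|\bJ|^2\le AB$ and
\begin{equation}\label{divJ}
\dv\bJ=U_-A-U_+B=2\,UA-U_+\,\rho\,.
\end{equation}
For all $\xi\in\R^d$, we have
\begin{equation}\label{CS}
\scc\,A\le\rho\,\big(\sa^2+\sss^2|\xi|^2\big)-2\,\sss\,\xi\cdot\bJ\,,\qquad
\scc\,|\xi|^2A\le\rho\,\big(\sa^2|\xi|^2+\sss^2\big)-2\,\sss\,\xi\cdot\bJ\,.
\end{equation}
Indeed, since $\scc=\sa^2-\sbb^2$, the first inequality follows from
\[
\big(\sbb^2A+\sss^2|\xi|^2B\big)+\big(\sss^2|\xi|^2A+\sa^2B\big)\ge2\,(\sbb+\sa)\,\sss\,|\xi|\sqrt{AB}\,,
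\]
and the second one is obtained in the same way.

\begin{lemma}\label{Lem:Fields}
There are vector fields $\bY,\bZ\in\mathrm L^2(\R^d,\R^d)$ with divergences in $\mathrm L^1(\R^d)$ such that
\begin{equation}\label{gradrho}
-\tfrac12\,\nabla\rho=\tfrac{d-1}d\,\bZ+\tfrac{2m}d\,\bJ
\end{equation}
and such that, at almost every point, for all $\xi\in\R^d$ and all $z_1,z_2\in\R$,
\begin{equation}\label{divYZ}
\dv\bY\le S-2\,z_2\,\xi\cdot\bY\,,\qquad\dv\bZ\le S-2\,z_2\,\xi\cdot\bZ-2\,e\,\xi\cdot(\bZ-\bY)\,,
\end{equation}
where $e=z_1-z_2$ and $S=U_+U_-\,\rho+|\xi|^2\,(z_1^2A+z_2^2B)-2\,e\,U_+\,\xi\cdot\bJ$.
\end{lemma}
\begin{proof}
For $\phi\in\mathrm H^1\cap\mathrm L^\infty$, let $\cP_k\phi=\partial_k\phi-\frac1d\alpha_kD\phi$ be the twistor operator, and let $\bZ[\phi]$ have components $-\frac d{d-1}\langle\phi,\cP_k\phi\rangle$. We have $\sum_k\alpha_k\cP_k\phi=0$ and $|\cP\phi|^2=|\nabla\phi|^2-\frac1d|D\phi|^2$. The field
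\[
\langle\boldsymbol\alpha\,\phi,D\phi\rangle-\langle\phi,\nabla\phi\rangle=\tfrac{d-1}d\,\big(\bZ[\phi]+\langle\boldsymbol\alpha\,\phi,D\phi\rangle\big)
\]
has divergence $|D\phi|^2-|\nabla\phi|^2=\frac{d-1}d|D\phi|^2-|\cP\phi|^2$. This holds for smooth $\phi$ because $D^2=\Delta$, and in general by density. For $v\in\R^d$,
\[
0\le\sum_k\Big|\cP_k\phi+v_k\,\phi-\tfrac1d\,\alpha_k\,(v\cdot\boldsymbol\alpha)\,\phi\Big|^2=|\cP\phi|^2-\tfrac{d-1}d\,\big(2\,v\cdot\bZ[\phi]-|v|^2|\phi|^2\big)\,.
\]
We apply this to $(\phi,v)=(\varphi,z_1\xi)$ and to $(\phi,v)=(\chi,z_2\xi)$, and obtain from~\eqref{System}
\begin{align}
\dv\big(\bZ[\varphi]-U_+\bJ\big)&\le U_+^2B-2\,z_1\,\xi\cdot\bZ[\varphi]+z_1^2|\xi|^2A\,,\label{phi}\\
\dv\big(\bZ[\chi]+U_-\bJ\big)&\le U_-^2A-2\,z_2\,\xi\cdot\bZ[\chi]+z_2^2|\xi|^2B\,.\label{chi}
\end{align}
Let $\bZ:=\bZ[\varphi]+\bZ[\chi]$, which satisfies~\eqref{gradrho}, and $\bY:=\bZ[\chi]+U_+\bJ$. Adding $2m$ times~\eqref{divJ} to~\eqref{chi} gives
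\[
\dv\bY\le U_+U_-\,\rho-U_+^2B-2\,z_2\,\xi\cdot\bZ[\chi]+z_2^2|\xi|^2B\,.
\]
The first inequality in~\eqref{divYZ} follows because $U_+^2B\ge2\,z_1U_+\,\xi\cdot\bJ-z_1^2|\xi|^2A$. For the second one, we add~\eqref{phi} instead and use $\bZ[\varphi]=\bZ-\bY+U_+\bJ$.
\end{proof}

\section{The variational problem}\label{Sec:Var}

Let $\lambda\in(-m,m)$ and let $W\neq0$ be a bounded profile with compact support. We consider
\[
\cN(W):=\sup\big\{\mu_1(K_V)\,:\,V\prec W\big\}\,.
\]
The set $\{V\prec W\}$ is convex, and its elements satisfy $\|V\|_s\le\|W\|_s$ for $1\le s\le\infty$. The map $\cN$ is homogeneous of degree one, and nondecreasing for $\prec$.

Let $\rho\ge0$ be continuous and vanish at infinity. A \emph{plateau} is a set $\{\rho=\tau\}$ of positive measure with $\tau>0$. It corresponds to a \emph{flat interval} $\{\rho^*=\tau\}$ of the rearranged profile. We define the \emph{rank} $\sr$ on $\{\rho>0\}$ by
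\[
|B_{\sr(x)}|=\big|\{\rho>\rho(x)\}\big|+\big|\{x'\,:\,\rho(x')=\rho(x),\ x_1'<x_1\}\big|\,.
\]
Then $\rho=\rho^*\circ\sr$, and $\sr$ sends the Lebesgue measure to $|\mathbb S^{d-1}|\,r^{d-1}\,\rd r$ on $\{\rho^*>0\}$. Functions of $\sr$ are extended by zero to $\{\rho=0\}$.

\begin{proposition}\label{Prop:Opt}
There are $V\prec W$ and $\Psi\in\mathrm H^1\setminus\{0\}$ such that $(\Dirac-\lambda)\Psi=V\Psi/\cN(W)$. If $\cN(W)=1$ and $\rho=|\Psi|^2$, we can assume that $V=TW$, where $T$ is a positive linear map from radial functions to functions on $\R^d$ with the following properties.
\begin{itemize}
\item[\rm(i)] Outside the plateaus, $TF=F\circ\sr$.
\item[\rm(ii)] On a plateau, $TF$ depends only on the restriction of $F$ to the corresponding spherical shell, it has the same integral as this restriction, and $T1=1$.
\end{itemize}
In particular $T$ is a contraction in all $\mathrm L^s$ norms, $\int\rho\,TF=\int\rho^*F$, and $T\widetilde W\prec\widetilde W$ for every profile $\widetilde W$.
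\end{proposition}
\begin{proof}
Let $(V_k)$ be a maximizing sequence, with $\mu_1(K_{V_k})\,\Psi_k=R_0V_k\Psi_k$. After translations, we can assume that $\|\Psi_k\|_\infty=|\Psi_k(0)|=1$. Then $\|V_k\Psi_k\|_s\le\|W\|_s$, so that $(\Psi_k)$ is bounded in $\mathrm W^{1,s}$ for all $s\in[2,\infty)$. Along a subsequence, $\Psi_k$ converges locally uniformly to some $\Psi\in\mathrm H^1$ with $|\Psi(0)|=1$, and $V_k$ converges weakly-$*$ in $\mathrm L^\infty$ to some $V\prec W$. The equation passes to the limit.

Assume that $\cN(W)=1$. We can set $V=0$ on $\{\rho=0\}$. Lemma~\ref{Lem:Pert} applied to $\widetilde V=V+\eta\,(W\circ\sr-V)$ gives $\int V\rho\ge\int W\rho^*$ in the limit as $\eta\to0_+$. On the other hand $\int_{\{\rho>\tau\}}V\le\int_{\{\rho^*>\tau\}}W$ for all $\tau>0$. By the layer cake formula, there is equality for almost every $\tau$. Taking one-sided limits, we find that $\int_EV=\int_{E^*}W$ for all the sets $E=\{\rho>\tau\}$ and $E=\{\rho\ge\tau\}$ with $\tau>0$.

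Let $r$ be the radius of $E^*$. Removing from $E$, or adding to $E$, an arbitrary set and using $V\prec W$, we see that $V\ge W(r)$ almost everywhere in $E$, and $V\le W(r)$ almost everywhere outside $E$. Hence $V=W\circ\sr$ almost everywhere outside the plateaus. Adding to $\{\rho>\tau\}$ a subset of $\{\rho=\tau\}$, we see that the restriction of $V$ to a plateau is majorized by the restriction of $W$ to the corresponding shell, and that the two integrals are equal. By the theorem of Ryff~\cite{Ryff,Day}, the former is the image of the latter by a doubly stochastic operator. This defines $T$ on each plateau.
\end{proof}

\section{An estimate on level sets}\label{Sec:Level}

\subsection{Caps}

Let us define
\[
G(r,\theta):=\frac\sss r+\frac{2m}d\,\sbb\,\scc\,,\qquad H(r,\theta):=G+m\,\scc+\frac{d-1}r\,\sss=m\,\scc\,\Big(1+\frac{2\sbb}d\Big)+\frac{d\,\sss}r\,.
\]
For a solution of~\eqref{Prufer}, the second inequality in~\eqref{Hyp} reads $\theta'\le G(r,\theta)$ or, equivalently, $W+\lambda\le H(r,\theta)$. A \emph{cap} of radius $\eps$ is a solution of $\vartheta'=G(r,\vartheta)$ on $(0,\eps]$ with $0<\vartheta(\eps)<\pi/4$. In this section, $\sa,\sbb,\scc,\sss,t$ are evaluated at $\vartheta(r)$. The function $y:=t/r$ solves the regular equation
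\begin{equation}\label{y}
y'=e\,y\,,\qquad e:=\frac{2m}d\,t\,\scc=\frac{2m}d\,r\,y\,\frac{1-r^2y^2}{1+r^2y^2}\,.
\end{equation}
Hence a cap is determined by $\vartheta(\eps)$, it is increasing, $y$ is smooth and positive on $[0,\eps]$, and $\vartheta(0)=0$. The potential of the cap is $U(r):=H(r,\vartheta(r))$. It is smooth and positive on $[0,\eps]$. It is also nonincreasing: with $k:=1+(4\sbb-1)/d\ge1/2$, we have $\partial_\theta H=d\,\scc/r-4\,m\,k\,\sss$ and
\begin{equation}\label{Slope}
-\,(\partial_r+G\,\partial_\theta)H=\frac{2\,d\,\sss\,\sbb}{r^2}+\frac{2\,m\,\sbb}r\,\big(2\,k\,\sa-\scc^2\big)+\frac{8\,m^2}d\,k\,\sss\,\sbb\,\scc\ge0\,,
\end{equation}
because $\scc^2\le\sa$. We introduce the bounded functions
\[
\ell:=U-m\,\scc=\frac{d\,\sss}r+\sss\,e\,,\qquad z:=2\,m\,\sss+\frac{d\,\sbb}r\,,\qquad h:=z-\frac\sbb r=\frac{d-1}d\,z+\frac{2m}d\,\sss\,,
\]
\[
z_1:=z+\sbb\,e\,,\qquad z_2:=z-\sa\,e\,,\qquad\zeta:=z^2+\sss^2e^2\,.
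\]
The function $h$ is the logarithmic decay rate of $(u_1^2+u_2^2)^{1/2}$ for the radial solution associated with the cap. From $U_+=\ell+2m\sa$ and $U_-=\ell-2m\sbb$, we obtain
\begin{equation}\label{Alg}
z_1=U_+t\,,\qquad\zeta=\sa z_1^2+\sbb z_2^2=z_2\,z+e\,U_+\sss\,,\qquad z_1^2-z_2^2=e\,(2z-\scc\,e)\ge0\,.
\end{equation}
Using $\vartheta'=\sss\,(1/r+e)$, $U_+U_-=\ell^2+2m\scc\,\ell-4m^2\sss^2$ and $\sss^2+\sbb^2=\sbb$, a direct computation gives
\begin{equation}\label{Ref}
z'+\Big(\frac{d-1}r-2h\Big)z=U_+U_--\zeta\,,\qquad\sss'+\Big(\frac{d-1}r-2h\Big)\sss=U\scc-m\,.
\end{equation}

Finally, let $\gamma$ be the derivative of the cap with respect to $\vartheta(\eps)$, that is, $\gamma'=\partial_\theta G\,\gamma$ and $\gamma(\eps)=1$. By definition of $H$,
\begin{equation}\label{Jacobi}
\partial_\theta H\,\gamma=\gamma'+\Big(\frac{d-1}r-2h\Big)\gamma\,.
\end{equation}
The function $\omega:=\gamma/\sss$ satisfies $\omega'/\omega=t\,\partial_te\le e=y'/y$. Moreover
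\[
\frac\ell{\scc\,y}=\frac d{1-t^2}+\frac{2m}d\,r\,\sss
\]
is increasing. As a consequence,
\begin{equation}\label{Mono}
\omega\,\scc/\ell\quad\mbox{is smooth, positive and nonincreasing on }[0,\eps]\,.
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{Prop:Key}
Let $W$ be a bounded profile with compact support such that $\cN(W)=1$, and such that $W+\lambda$ coincides on $(0,\eps)$ with the potential of a cap of radius $\eps$. Let $\rho$ be given by Proposition~\ref{Prop:Opt}, and
\[
w:=r^{d-1}\rho^*\,,\qquad h^*:=-\tfrac12\,(\log\rho^*)'\,.
\]
Then $\rho^*(\eps)>0$ and
\begin{equation}\label{Key}
\int_0^\eps(h^*-h)\,\gamma\,w\,\rd r\le0\,.
\end{equation}
\end{proposition}

\begin{proof}
Since $\rho\in\mathrm H^1$ is continuous, $\rho^*$ is absolutely continuous on $[0,\eps]$. Let $\eps_0\le\eps$ be the radius of $\{\rho^*>\rho^*(\eps)\}$. We work on $(0,\eps_0)$, where $\rho^*>0$.

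\medskip\noindent\emph{\textbf{$\bullet$ Averages and fluxes.}}
We denote by $[F](r)$ the conditional average of a function $F$ on $\{\sr=r\}$, defined by $\int(\eta\circ\sr)\,F\,\rd x=|\mathbb S^{d-1}|\int\eta\,[F]\,r^{d-1}\rd r$ for all bounded $\eta$. If $\mathbf X\in\mathrm L^2$ and $\dv\mathbf X\in\mathrm L^1$, its normalized flux $X$ is defined by
\[
w(r)\,X(r):=\int_0^r[\dv\mathbf X](s)\,s^{d-1}\,\rd s\,.
\]
Let $\eta$ be Lipschitz and vanish on a neighbourhood of $[0,\rho^*(\eps)]$. Computing $\int\eta(\rho)\dv\mathbf X$ by integration by parts, first in $x$ and then in $r$, gives
\[
\int_0^{\eps_0}\eta'(\rho^*)\,\Big(r^{d-1}\,[\nabla\rho\cdot\mathbf X]-(\rho^*)'\,w\,X\Big)\rd r=0\,.
\]
Both terms vanish on flat intervals, and $\rho^*$ is one-to-one outside them. With $\mathbf h:=-\nabla\rho/(2\rho)$, we conclude that
\begin{equation}\label{Flux}
[\mathbf h\cdot\mathbf X]=h^*\rho^*X\quad\mbox{almost everywhere}\,.
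\end{equation}
In the same way, the P\'olya-Szeg\H o inequality for $\eta(\rho)$, with $\eta$ nondecreasing, gives $[|\mathbf h|^2]\ge(h^*)^2$.

Let $Y$, $Z$, $J$ be the normalized fluxes of $\bY$, $\bZ$, $\bJ$, and $F:=\frac{d-1}dZ+\frac{2m}dJ$. By~\eqref{gradrho} and~\eqref{Flux}, $[|\mathbf h|^2]=h^*F$. Where $h^*>0$ we therefore have $F\ge h^*$, and we set $\sigma=h^*/F$ and $\xi=\mathbf h/(F\circ\sr)$. Where $h^*=0$, we set $\sigma=0$ and $\xi=0$. In both cases,
\begin{equation}\label{sigma}
0\le\sigma\le1\,,\qquad h^*=\sigma F\,,\qquad[|\xi|^2]=\sigma\,,\qquad[\xi\cdot\mathbf X]=\sigma\rho^*X\,.
\end{equation}

\medskip\noindent\emph{\textbf{$\bullet$ Differential inequalities.}}
Outside the plateaus, $V+\lambda=U\circ\sr$ is the potential of the cap. We use~\eqref{divJ}, \eqref{CS} and~\eqref{divYZ} with the above $\xi$, and with the values of $\vartheta$, $z_1$, $z_2$ at $\sr(x)$. With
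\[
\Sigma:=\frac{(1-\sigma)\,\sss^2-2\,\sigma\,\sss\,(J-\sss)}\scc\,,
\]
the averages of~\eqref{CS} are $[A]\le\rho^*(\sa+\Sigma)$ and $[|\xi|^2A]\le\rho^*(\sigma\,\sa+\Sigma)$. As $U>0$ and $z_1^2\ge z_2^2$, we obtain
\begin{equation}\label{ODI}
\begin{aligned}
(wY)'&\le w\,\big(S_0-2\,\sigma z_2\,Y\big)\,,\\
(wZ)'&\le w\,\big(S_0-2\,\sigma z_2\,Z-2\,\sigma e\,(Z-Y)\big)\,,\\
(wJ)'&\le w\,\big(U\scc-m+2\,U\,\Sigma\big)\,,
\end{aligned}
\end{equation}
where $S_0:=U_+U_-+\sigma\,\zeta+e\,(2z-\scc\,e)\,\Sigma-2\,\sigma e\,U_+J$.

Consider now a flat interval $I$ and its plateau. There $V+\lambda=TU>0$. By~\eqref{divYZ} with $\xi=0$ and by~\eqref{divJ}, the divergences of $\bY$ and $\bZ$ are at most $((TU)^2-m^2)\rho$, and that of $\bJ$ is at most $(TU-m)\rho$. By Jensen's inequality, the increments over $I$ of $wY$ and $wZ$ are at most $\int_IU_+U_-w$, and that of $wJ$ is at most $\int_IU_-w$. We redefine these three functions inside $I$, keeping their values at the end points, so that their derivatives are $U_+U_-w$, $U_+U_-w$ and $U_-w$ respectively, minus nonnegative constant multiples of $w$. They remain absolutely continuous, and~\eqref{sigma} is unaffected because $\sigma=0$ on $I$. Since $\Sigma=\sss^2/\scc\ge\sbb$ on $I$, the inequalities~\eqref{ODI} now hold almost everywhere on $(0,\eps_0)$.

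\medskip\noindent\emph{\textbf{$\bullet$ Comparison of $Y$ and $Z$ with $z$.}}
Let
\[
P_Y:=w\,(Y-z)\,,\quad P_Z:=w\,(Z-z)\,,\quad Q:=w\,(J-\sss)\,,\quad v:=(1-\sigma)\,w\ge0\,.
\]
The first three functions are absolutely continuous and vanish at $r=0$. By~\eqref{sigma},
\begin{equation}\label{Delta}
w\,(h^*-h)=\sigma\,\Big(\frac{d-1}d\,P_Z+\frac{2m}d\,Q\Big)-h\,v\,,\qquad\scc\,w\,\Sigma=\sss^2v-2\,\sigma\,\sss\,Q\,.
\end{equation}
Since $w'=\big(\frac{d-1}r-2h^*\big)w$, we deduce from~\eqref{Alg}, \eqref{Ref} and~\eqref{ODI} that
\[
P_Y'\le\Theta-2\,\sigma z_2\,P_Y\,,\qquad P_Z'\le\Theta-2\,\sigma z_2\,P_Z-2\,\sigma e\,(P_Z-P_Y)\,,
\]
where
\[
\Theta:=\zeta\,v+e\,(2z-\scc\,e)\,w\,\Sigma+2\,z\,w\,(h^*-h)-2\,\sigma e\,U_+Q\,.
\]
We insert~\eqref{Delta} in $\Theta$. Using $U_+=(z+\sbb e)/t$, the coefficient of $\sigma Q$ is
\[
\frac{4m}d\,z-2\,e\,U_+-\frac{2\,\sss}\scc\,e\,(2z-\scc\,e)=2\,z\,\Big(\frac{2m}d-\frac e{t\,\scc}\Big)=0\,.
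\]
This cancellation is the reason for the choice of $G$. The coefficient of $v$ is
\[
\zeta+\frac{\sss^2}\scc\,e\,(2z-\scc\,e)-2\,z\,h=-\,z\,\Big(2\,m\,\sss\,\Big(1-\frac{2\sbb}d\Big)+(d-2)\,\frac\sbb r\Big)\le0\,.
\]
Hence $\Theta\le2\,\frac{d-1}d\,\sigma z\,P_Z$. As $z$ and $e$ are nonnegative, $P:=\max(P_Y,P_Z,0)$ satisfies $P'\le CP$ almost everywhere, for some constant $C$. By Gronwall's lemma,
\begin{equation}\label{PZ}
P_Z\le0\quad\mbox{on }(0,\eps_0)\,.
\end{equation}

We can now exclude the case $\rho^*(\eps)=0$. In that case, since $\int_{\R^d}\dv\bJ=0$, we would have $|wJ|(r)\le C\int_r^{\eps_0}w\le C'\rho^*(r)$ outside the flat intervals. By~\eqref{sigma} and~\eqref{PZ}, $h^*$ would be bounded near $\eps_0$, which is incompatible with $\rho^*(\eps_0)=0$.

\medskip\noindent\emph{\textbf{$\bullet$ Estimate of $Q$ and conclusion.}}
By~\eqref{Ref} and~\eqref{ODI}, $Q'\le2\,U\,w\,\Sigma+2\,\sss\,w\,(h^*-h)$. With $U=m\scc+\ell$, \eqref{Delta} and~\eqref{PZ}, this gives
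\[
Q'\le\frac{2\,\ell\,\sss}\scc\,\big(\sss\,v-2\,\sigma Q\big)-2\,\sss\,(h-m\,\sss)\,v-4\,m\,\frac{d-1}d\,\sigma\,\sss\,Q\,.
\]
As $h\ge2m\sss$, the positive part $Q_+$ satisfies
\[
\sigma\,\sss\,Q_+\le\frac12\,\sss^2v-\frac\scc{4\,\ell}\,Q_+'
\]
almost everywhere. Using~\eqref{Delta} and~\eqref{PZ} once more, we get
\[
\sss\,w\,(h^*-h)\le\frac{2m}d\,\sigma\,\sss\,Q_+-\sss\,h\,v\le-\,\frac m{2\,d}\,\frac\scc\ell\,Q_+'\,.
\]
We multiply by $\omega=\gamma/\sss$ and integrate by parts on $(0,\eps_0)$. By~\eqref{Mono} and $Q_+(0)=0$, the integral of the right-hand side is nonpositive. On $(\eps_0,\eps)$ we have $h^*=0$, so that the integrand in~\eqref{Key} is negative. This completes the proof.
\end{proof}

\section{Proof of the comparison principle}\label{Sec:Def}

\begin{proof}[Proof of Theorem~\ref{Thm:Comparison}]
It is enough to prove $\cQ_{\lambda,V}[\varphi]\ge0$ for $\varphi$ supported in a ball $B_L$ with $L>R$. Choose $\lambda'\in(-m,\lambda)$ and replace $\lambda$, $W$ and $V$ by $\lambda'$, $(W+\lambda-\lambda')\mathbf 1_{B_L}$ and $(V+\lambda-\lambda')\mathbf 1_{B_L}$. This preserves $\theta$, the relation $V\prec W$, and the value of the form at $\varphi$. We can therefore assume that $W$ is positive and continuous on $(0,L)$ and vanishes beyond~$L$.

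\medskip\noindent\emph{\textbf{$\bullet$ The deformation.}}
Fix $\delta\in(0,1/R)$. For $\eps\in(0,R)$, let $\vartheta_\eps$ be the cap of radius $\eps$ with $\vartheta_\eps(\eps)=\theta(\eps)$, and let $\vartheta_R\equiv0$. We define
\[
W_\eps(r):=\begin{cases}H\big(r,\vartheta_\eps(r)\big)-\lambda&\mbox{if }r<\eps\,,\\[2pt]\big(1-\delta\,(R-\eps)\big)\,W(r)&\mbox{if }r\ge\eps\,.\end{cases}
\]
By~\eqref{Hyp},
\[
\Gamma(\eps):=G\big(\eps,\theta(\eps)\big)-\theta'(\eps)=H\big(\eps,\theta(\eps)\big)-\lambda-W(\eps)\ge0\,.
\]
Together with~\eqref{Slope}, this shows that $W_\eps$ is a bounded profile, and that
\begin{equation}\label{Lower}
W_\eps\ge(1-\delta R)\,\min\big(W,W(\eps)\big)\,.
\end{equation}
As $\eps'\to\eps$, $W_{\eps'}$ converges to $W_\eps$ in $\mathrm L^1(\R^d)$ and uniformly on $B_{\eps/2}$, by~\eqref{y}. Hence the ratio $\int_{B_r}W_{\eps'}/\int_{B_r}W_\eps$ tends to $1$ uniformly in $r$. By monotonicity and homogeneity of $\cN$, the map $\eps\mapsto\cN(W_\eps)$ is continuous on $(0,R]$.

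We have $W_R+\lambda\le m$, and this implies that $\cN(W_R)<1$. Otherwise Proposition~\ref{Prop:Opt} would give a nontrivial solution of~\eqref{System} with $U_-\le0<U_+$. Integrating~\eqref{divJ} would then give $\chi=0$, hence $D\varphi=0$ and $\Psi=0$.

\medskip\noindent\emph{\textbf{$\bullet$ The value $1$ is not reached.}}
Assume that $\cN(W_\eps)=1$ for some $\eps<R$, and take the largest such $\eps$. Let $V=TW_\eps$, $\Psi$ and $\rho$ be given by Proposition~\ref{Prop:Opt}. With $w=r^{d-1}\rho^*$, let
\[
I(\eps'):=\int_0^\infty W_{\eps'}\,w\,\rd r\,.
\]
For $\eps'>\eps$, the potential $\widetilde V=TW_{\eps'}$ satisfies $\widetilde V\prec W_{\eps'}$, hence $K_{\widetilde V}\le1$. The difference $W_{\eps'}-W_\eps$ is bounded on $(\eps,\eps')$, and it is $O(\eps'-\eps)$ elsewhere. Lemma~\ref{Lem:Pert} and the embedding $\mathrm L^{2d/(d+1)}\subset\mathrm H^{-1/2}$ give
\[
I(\eps')-I(\eps)\le C\,\|W_{\eps'}-W_\eps\|_{2d/(d+1)}^2=O\big((\eps'-\eps)^{1+1/d}\big)\,,
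\]
so that $I'(\eps)\le0$.

On the other hand, $\partial_\eps\vartheta_\eps=-\,\Gamma(\eps)\,\gamma$ and $w$ is continuous. Therefore
\[
I'(\eps)=\Gamma(\eps)\Big(w(\eps)-\int_0^\eps\partial_\theta H\,\gamma\,w\,\rd r\Big)+\delta\,(R-\eps)\,W(\eps)\,w(\eps)+\delta\int_\eps^\infty W\,w\,\rd r\,.
\]
Writing $w(\eps)=\int_0^\eps(\gamma w)'\,\rd r$ and using~\eqref{Jacobi}, we find that the first bracket equals
\[
2\int_0^\eps(h-h^*)\,\gamma\,w\,\rd r\,.
\]
By Proposition~\ref{Prop:Key}, this quantity is nonnegative and $w(\eps)>0$. Hence $I'(\eps)>0$, a contradiction.

\medskip
We have shown that $\cN(W_\eps)<1$ for all $\eps\in(0,R]$. By Lemma~\ref{Lem:BS} and~\eqref{Lower}, $\cQ_{\lambda,V}\ge0$ whenever $V\prec(1-\delta R)\min(W,W(\eps))$. We let $\eps$ and $\delta$ decrease to $0$ and conclude with Lemma~\ref{Lem:Approx}.
\end{proof}

\section{Explicit computations}\label{Sec:Explicit}

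\subsection{The radial solution}

If $W(0_+)+\lambda\le m$, then $\cQ_{\lambda,V}\ge0$ is obvious for all $V\prec W$. We leave this case aside.

\begin{lemma}\label{Lem:Radial}
Let $W$ be a continuous profile which vanishes at infinity, such that $r\,W(r)$ is nondecreasing and $W=O(r^{-a})$ at the origin for some $a<1$. Let $0<\lambda<\lambda_D(W)$ with $W(0_+)+\lambda>m$. Let $\theta$ be the angle of the solution of~\eqref{Radial} with $u_1(0)=1$ and $u_2(0)=0$. Then $\theta$ has a first positive zero $R$, and
\[
0<\theta\le\theta_\lambda:=\tfrac12\arccos(\lambda/m)<\tfrac\pi4\quad\mbox{on }(0,R)\,.
\]
\end{lemma}
\begin{proof}
The solution exists because $W$ is integrable on $(0,1)$, and $\theta>0$ near the origin. Let $\varphi=u_1(|x|)\,\varphi_0$, where $\varphi_0$ is a constant upper spinor. It belongs to $\mathrm H^1_{\rm loc}$, and $\cQ_{\lambda,W}$ is continuous on $\mathrm H^1$. By~\eqref{Radial}, the contribution of $B_r$ to $\cQ_{\lambda,W}[\varphi]$ is proportional to $r^{d-1}u_1(r)\,u_2(r)$.

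Suppose first that $\theta$ reaches $\pi/2$ before it vanishes. Truncating $\varphi$ at this radius gives a nonzero function for which $\cQ_{\lambda,W}=0$. The form is then negative for all larger values of $\lambda$, which contradicts $\lambda<\lambda_D(W)$. Suppose next that $0<\theta<\pi/2$ on $(0,\infty)$. Since $\theta'=\lambda-m\cos2\theta+o(1)$ at infinity, $\theta$ has to stay away from $0$ and $\pi/2$ for large $r$. Then $u_1$ and $u_2$ decay exponentially and $\cQ_{\lambda,W}[\varphi]=0$, which is the same contradiction. Hence $R$ exists, and $\theta<\pi/2$ on $(0,R)$.

If $\max_{[0,R]}\theta>\theta_\lambda$, some value $\theta_1>\theta_\lambda$ is taken at two radii $r_1<r_2$ with $\theta'(r_1)\ge0\ge\theta'(r_2)$. This is impossible, because at these radii
\[
r\,\theta'=r\,W+r\,(\lambda-m\cos2\theta_1)-\tfrac{d-1}2\sin2\theta_1\,,
\]
and the right-hand side is strictly increasing in $r$.
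\end{proof}

In the rest of this section, $\sa,\sbb,\scc,\sss,t$ and $y=t/r$ are evaluated at $\theta(r)$.

\subsection{Coulomb potentials: proof of Theorem~\ref{Thm:Charge}}

Let $d=3$. By scaling, we can assume that $m=1$.

\begin{lemma}\label{Lem:Coulomb}
Let $f=f^*\neq0$ be bounded with $\|f\|_1\le1$, and $W=V_f$. Then the angle of Lemma~\ref{Lem:Radial} satisfies~\eqref{Hyp}.
\end{lemma}
\begin{proof}
By Newton's theorem, $W$ is $C^1$, the function $r\,W$ is nondecreasing and at most $1$, and
\[
\kappa(r):=-\,\frac{W'(r)}{2\,r}=\frac1{2\,r^3}\int_{B_r}f\,\rd x
\]
is positive and nonincreasing. Thus Lemma~\ref{Lem:Radial} applies, and $W$ is a convex function of $r^2$. Comparing $1/s$ with the tangent, we have $W(r)+\kappa(r)\,(r^2-s^2)\le W(s)\le1/s$ for all $s>0$. Optimizing in $s$ gives
\begin{equation}\label{Size}
4\,\big(W+\kappa\,r^2\big)^3\le27\,\kappa\,.
\end{equation}

We have to show that $\Phi:=\theta'-G(r,\theta)=W+\lambda-H(r,\theta)$ is nonpositive on $(0,R)$. Since $\sss/r=\sa\,y$ and $\sbb/r^2=\sa\,y^2$, Formula~\eqref{Slope} gives
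\begin{equation}\label{Phi}
\Phi'+\partial_\theta H\,\Phi=2\,r\,\big(\Pi(y,\sbb)-\kappa\big)\,,
\end{equation}
where
\[
\Pi(y,\sbb):=\sa\,\Big(3\,\sa\,y^3+\frac{1+16\,\sbb-20\,\sbb^2}3\,y^2+\frac89\,\sbb\,(1-4\,\sbb^2)\,y\Big)\,,\qquad\sa=1-\sbb\,.
\]
Suppose that $\Phi>0$ on a maximal interval $\mathcal I\subset(0,R)$. On $\mathcal I$, both $\theta$ and $y$ are increasing, so that $\Phi$ vanishes at the right end point. At the left end point, either $\Phi=0$, or $r=0$. In the second case, $\Phi$ is bounded and the integrating factor of~\eqref{Phi} tends to $0$, because $\partial_\theta H\sim3/r$. In both cases there are $r_1<r_2$ in $\mathcal I$ such that
\begin{equation}\label{Signs}
\Pi>\kappa\quad\mbox{at }r_1\,,\qquad\Pi<\kappa\quad\mbox{at }r_2\,.
\end{equation}

On $\mathcal I$, we have $\theta'\ge\sss/r$ and $\scc\ge\lambda$, so that~\eqref{Prufer} gives $W\ge3\,\sss/r=3\,\sa\,y$. This has two consequences. First, $3\,\sss\le r\,W\le1$, hence $\sbb<1/7$. Second, \eqref{Size} gives
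\[
27\,\kappa\ge4\,W^3+12\,r^2W^2\kappa\ge108\,\sa^3y^3+108\,\sss^2\kappa\,,
\]
that is, $\scc^2\kappa\ge4\,\sa^3y^3$. As $\sa/\scc\ge1+\sbb+2\sbb^2$, we obtain
\[
\frac\kappa{\sa\,y^3}\ge4+8\,\sbb+20\,\sbb^2\,.
\]
If $y\ge1/2$, we also have
\[
\frac\Pi{\sa\,y^3}\le3\,(1-\sbb)+\frac23\,(1+16\,\sbb)+\frac{32}9\,\sbb=\frac{11}3+\frac{101}9\,\sbb\,.
\]
The polynomial $\frac13-\frac{29}9\sbb+20\,\sbb^2$ has a negative discriminant, so that $\kappa>\Pi$ whenever $y\ge1/2$. By~\eqref{Signs}, we conclude that $y(r_1)<1/2$.

The function $\Pi$ is increasing in $y$. For $y\le1/2$ and $\sbb\le1/7$, it is also increasing in $\sbb$, because
\begin{align*}
\frac1y\,\partial_\sbb\Pi&=-\,6\,\sa\,y^2+(5-24\,\sbb+20\,\sbb^2)\,y+\frac89\,(1-2\,\sbb-12\,\sbb^2+16\,\sbb^3)\\
&\ge(2-21\,\sbb+20\,\sbb^2)\,y+\frac89\,(1-2\,\sbb-12\,\sbb^2)\ge-\,\frac12\cdot\frac{29}{49}+\frac89\cdot\frac{23}{49}>0\,.
\end{align*}
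Therefore
\[
\Pi\big(y(r_2),\sbb(r_2)\big)\ge\Pi\big(y(r_1),\sbb(r_2)\big)\ge\Pi\big(y(r_1),\sbb(r_1)\big)>\kappa(r_1)\ge\kappa(r_2)\,,
\]
which contradicts~\eqref{Signs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Charge}]
Assume that $f\neq0$ and let $W=V_{f^*}$. We have $\lambda_D(W)\ge0$ because $W\le1/|x|$. We have $\lambda_D(W)<m$ because $W\ge c/|x|$ at infinity for some $c>0$, as is seen by dilating a test function.

For $k\ge2$, let $W_k$ be the potential of $(1-1/k)\min(f^*,k)$. The total charge of this density is less than $1$, so that $\lambda_D(W_k)>0$. By Lemmas~\ref{Lem:Radial} and~\ref{Lem:Coulomb}, Theorem~\ref{Thm:Comparison} applies for $0<\lambda<\lambda_D(W_k)$. It gives $\lambda_D(V)\ge\lambda_D(W_k)\ge\lambda_D(W)$ for all $V\prec W_k$. Since $W_k$ increases to $W$, Lemma~\ref{Lem:Approx} shows that $\lambda_D(V)\ge\lambda_D(W)$ for all $V\prec W$. This applies to $V=V_f$.

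Assume now that $f\in\mathrm L^s$ with $s>3/2$, so that $W\in\mathrm L^4\cap\mathrm L^\infty$. Let $V\prec W$ be such that $\lambda_D(V)=\lambda_D(W)=:\lambda$. By Lemma~\ref{Lem:BS} and continuity in $\lambda$, we have $\mu_1(K_V)=1$. Let $\Psi$ be a corresponding eigenfunction, $\rho=|\Psi|^2$, and let $\sr$ be the rank of $\rho$. For $\eta\in(0,1)$, the potential $\widetilde V=V+\eta\,(W\circ\sr-V)$ satisfies $\widetilde V\prec W$, hence $K_{\widetilde V}\le1$ by the first part of the proof. Letting $\eta\to0_+$ in Lemma~\ref{Lem:Pert}, we obtain
\begin{equation}\label{Equality}
\int_{\R^3}W\,\rho^*\,\rd x\le\int_{\R^3}V\,\rho\,\rd x\,.
\end{equation}
For $V=V_f$, this means that $f$, $\rho$ and $|x|^{-1}$ realize equality in the Riesz rearrangement inequality. The kernel is strictly decreasing, so that $f$ is a translate of $f^*$ by~\cite[Theorem~3.9]{LL}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Ball}]
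Let $f_0=M\,\mathbf 1_B$, where $B$ is the centred ball of volume $\nu/M$, and $W=V_{f_0}$. By Newton's theorem, $V_{f^*}(x)=\int f^*(x')/\max(|x|,|x'|)\,\rd x'$. The bathtub principle gives $V_{f^*}\le W$, with strict inequality at $x=0$ unless $f^*=f_0$. Hence $V_f\prec W$ and $\lambda_D(V_f)\ge\lambda_D(W)$. In case of equality, \eqref{Equality} gives
\[
\int W\rho^*\le\int V_f\,\rho\le\int V_{f^*}\,\rho^*\le\int W\rho^*\,.
\]
As $\rho^*>0$ near the origin, this forces $f^*=f_0$, and $f$ is a translate of $f_0$ as above.
\end{proof}

\subsection{Homogeneous potentials: proof of Theorem~\ref{Thm:Weak}}

\begin{proof}[Proof of Theorem~\ref{Thm:Weak}]
Let $a=d/p<1$. The supremum which defines $\|W\|_{p,\infty}$ is attained on every centred ball, so that the assumption on $V$ is exactly $V\prec W$. Let $0<\lambda<\lambda_D(W)$ and let $\theta$ be given by Lemma~\ref{Lem:Radial}. By Theorem~\ref{Thm:Comparison}, it is enough to prove that
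\[
\Phi:=\theta'-\frac\sss r=W+\lambda-m\,\scc-\frac{d\,\sss}r
\]
is nonpositive on $(0,R)$. Differentiating, we find
\[
\Phi'+\Big(\frac{d\,\scc}r-4\,m\,\sss\Big)\Phi=\frac1r\,\Big(2\,\sss^2\,(2\,m+d\,y)-a\,W\Big)\,.
\]
Suppose that $\Phi>0$ on a maximal interval. Near the origin, $\Phi=O(r^{-a})$ and the integrating factor is of order $r^d$. As in the proof of Lemma~\ref{Lem:Coulomb}, the bracket on the right-hand side must then be positive at some point of the interval and negative at a later one. But $\sss$ and $y$ increase on this interval while $W$ decreases, so that the bracket is increasing. This contradiction completes the proof.
\end{proof}

\appendix
\section{Open questions}\label{App}

Both inequalities in~\eqref{Hyp} are used in an essential way. The condition $\theta<\pi/4$ allows us to divide by $\cos2\theta$ in~\eqref{CS}. The second inequality ensures that the deformed potentials $W_\eps$ are monotone. It fails near the origin for a well with a flat bottom which is deep enough. We do not know whether either condition is necessary.
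\begin{itemize}
\item Does $\lambda_D(V)\ge\lambda_D(V^*)$ hold for every $V\ge0$ which vanishes at infinity?
\item Are the optimal potentials of the Keller problem in $\mathrm L^p(\R^d)$ radial for all $p\ge d\ge2$ and all energies in the gap, as asked in~\cite{DGPV}? Theorem~\ref{Thm:Comparison} does not answer this question, because we have no a priori information on the shape of $V^*$ for an optimal $V$.
\item Does Theorem~\ref{Thm:Charge} hold for extended nuclei with $\|f\|_1>1$, and does Theorem~\ref{Thm:Weak} hold in the lower half of the gap?
\end{itemize}

\end{document}
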